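\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[british]{babel}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\VE}{\operatorname{VE}_{2,\alpha}^{\gamma}}
\newcommand{\EX}{\operatorname{EX}_{2,\alpha,\beta}^{\gamma}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\form}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Second order variational equations of homogeneous potentials.
Virtual Abelianity through one commutator and Cartan's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duval and Maciejewski characterised, by means of Ostrowski relations, the
virtual Abelianity of the systems $\VE$ and $\EX$ into which the second
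variational equation of a homogeneous potential splits. We give a simpler proof
of their criteria. A single commutator, computed in the Lie algebra of the
Galois group, turns Abelianity into two linear algebra conditions, and Cartan's
lemma produces the symmetric matrices. The five cases of the original proof
become specialisations of one statement.
\end{abstract}

\section{Presentation}

This note returns to the paper \cite{DM2} of Duval and Maciejewski on
homogeneous potentials of degree $k$, with $|k|\geqslant 3$. If such a potential
is integrable, then the Galois group of the second variational equation along a
Darboux point is virtually Abelian \cite{MRS}. For a diagonalisable Hessian,
this property is tested on smaller systems, called $\VE$ and $\EX$
\cite[Proposition 2.5]{DM1}. The main results of \cite{DM2} are its
Proposition~5 and its Theorems~4 and~5, which express the virtual Abelianity of
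these systems by Ostrowski relations. We prove all three again, as
Proposition~\ref{prop:phi} and Theorems~\ref{th:EX} and~\ref{th:VE} below.

The original proof is the only one known to us. It starts from a structure
theorem for towers of Picard-Vessiot extensions \cite[Theorem 3.1]{DM1}, and
develops a calculus of cocycles and extended coboundaries. It then decides, in
five separate computations, whether a certain cocycle is a coboundary. None of
this is needed here. We let the Lie algebra of the Galois group act on the
integrals by derivations. In the commutator of two such derivations, all the
non-constant terms cancel, so that Abelianity is the vanishing of a few
alternating forms (Lemma~\ref{lem:comm}). Solving these equations once gives a
criterion which is the same for both systems and for every rank
(Theorem~\ref{th:main}). The only results that we quote are textbook facts of
Galois theory, listed in Section~\ref{sec:lie}.

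Let us say what comes from elsewhere. The criteria, and the auxiliary integrals
$\Psi$, $M$, $N$, $X$ in which they are written, are due to Duval and
Maciejewski, who had treated a simpler system in \cite{DM0}. Combot
\cite{Combot} studied the degree $k=-1$. Testing Abelianity on brackets in the
Lie algebra is also the principle of the reduction algorithms of
Aparicio-Monforte, Dreyfus and Weil \cite{AW,ADW,DW}. These algorithms construct
a gauge transformation to a reduced form, which we do not have to do. Our
commutator formula is an instance of the Maurer-Cartan equations of a unipotent
group, familiar in Chen's theory of iterated integrals \cite{Chen}, and Cartan's
lemma is classical. Our contribution is to see that these two tools suffice.

The note is organised as follows. Section~2 describes the two systems and their
integrals in a common notation. Section~3 contains the tools. In Section~4 we
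prove the general criterion, and read from it the results on $\EX$, and then
those on $\VE$.

\section{The two systems and their integrals}

After the Yoshida transformation, the systems studied in \cite{DM2} are
\[
\VE\quad\left\{\begin{array}{l}
x''=r_\alpha x,\\ y''=r_\gamma y+\omega x^2,
\end{array}\right.
\qquad\qquad
\EX\quad\left\{\begin{array}{l}
x''=r_\alpha x,\\ y''=r_\beta y,\\ u''=r_\gamma u+\omega xy.
\end{array}\right.
\]
Here $'=d/dz$, the $r_\nu$ belong to $\C(z)$, and
$\omega=z^{-3/2-1/(2k)}(z-1)^{-5/4}$. We shall only use that $\omega$ is
algebraic. The systems become linear when the products of the first unknowns and
of their derivatives are added as new unknowns. Their Picard-Vessiot field $F$
is generated over $K_0=\C(z)[\omega]$ by all their solutions.

As in \cite{DM2}, \textbf{we assume throughout that the Galois group of each
equation $w''=r_\nu w$ has identity component $G_a$.} Such an equation has a
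basis of solutions $w_1$, $w_2=w_1I_\nu$, where $w_1$ is algebraic and
$I_\nu=\int w_1^{-2}$ is transcendental. To treat the two systems together, we
set
\[
\begin{array}{llll}
\text{for }\EX: & K=K_0[x_1,y_1,u_1], & \Phi'=\omega x_1y_1u_1, &
(I_1,I_2,I_3)=(I_\alpha,I_\beta,I_\gamma),\\[3pt]
\text{for }\VE: & K=K_0[x_1,y_1], & \Phi'=\omega x_1^2y_1, &
(I_1,I_2,I_3)=(I_\alpha,I_\alpha,I_\gamma).
\end{array}
\]
For $S\subset\{1,2,3\}$, let $I^S=\prod_{i\in S}I_i$ and
$\Phi_S=\int\Phi'I^S$, with $\Phi_\emptyset=\Phi$.

The solutions of $w''=r_\nu w+b$ are the functions
$w_2\int w_1b-w_1\int w_2b$. Conversely, if $w$ is a solution, then
$w_lw'-w_l'w$ is a primitive of $w_lb$. Therefore, for both systems,
\begin{equation}\label{eq:F}
F=K\bigl(I_1,I_2,I_3,\ \Phi_S : S\subset\{1,2,3\}\bigr).
\end{equation}
Thus $F$ is obtained from $K$ by adjoining primitives, without new constants. A
primitive $t$ over a field $L$ is either in $L$ or transcendental over $L$:
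if it has finite degree $m$, then $t-\operatorname{Tr}(t)/m$ is a constant.
Hence $F/K$ is purely transcendental, and an element of $F$ is algebraic iff it
belongs to $K$.

We keep the vocabulary of \cite{DM2}. An element $J\in F$ is a \emph{first level
integral} if $J'\in K$. An \emph{Ostrowski relation} states that a $\C$-linear
combination of such integrals belongs to $K$. The integrals are
\emph{independent} if they satisfy no non-trivial relation of this kind. By the
Kolchin-Ostrowski theorem \cite{Kolchin}, this is the same as algebraic
independence over $K$, but we shall not need that fact. Finally, an element has
a \emph{closed form} if it is the sum of an element of $K[I_1,I_2,I_3]$ and of a
first level integral.

\section{Tools}

\subsection{Ostrowski relations as relations between linear forms}\label{sec:lie}

We use the following standard facts.
\begin{itemize}
\item The Galois correspondence is a bijection between the intermediate
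differential fields and the closed subgroups. It sends the algebraic closure of
the ground field to the identity component \cite[Proposition 1.34]{PS}. Hence
$G=\Gal(F/K)$ is the identity component of $\Gal(F/K_0)$.
\item The Lie algebra of $G$ is the Lie algebra $\g$ of the $K$-linear
derivations of $F$ which commute with $d/dz$ \cite[Theorem 1.27]{PS}.
\item In characteristic zero, a connected linear algebraic group is Abelian iff
its Lie algebra is Abelian \cite[\S 13]{Hum}.
\end{itemize}
So the system is virtually Abelian iff $\g$ is Abelian. Moreover, \emph{an
element killed by $\g$ belongs to $K$}. Indeed, these elements form a
differential field $L$, and $\Gal(F/L)$ has Lie algebra $\g$. As $G$ is
connected, $\Gal(F/L)=G$ and $L=K$.

Since $(\delta J)'=\delta(J')$, an element $J\in F$ is a first level integral
iff $\delta J\in\C$ for all $\delta\in\g$. It then defines a linear form
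\[
\form{J}:\g\to\C,\qquad \delta\mapsto\delta J,
\]
which vanishes iff $J\in K$. Consequently, \emph{the Ostrowski relations between
first level integrals are exactly the linear relations between their forms}. We
put $c_i=\form{I_i}$; these three forms are non-zero. For two linear forms we
write
$(p\wedge q)(\delta,\varepsilon)=p(\delta)q(\varepsilon)-p(\varepsilon)q(\delta)$.

\begin{lemma}[Cartan's lemma]\label{lem:cartan}
Let $U$ and $V$ be two columns of $n$ first level integrals, the entries of $U$
being independent. Then $\sum_s\form{U_s}\wedge\form{V_s}=0$ iff $V=EU+g$ for
some symmetric $E\in M_n(\C)$ and some $g\in K^n$.
\end{lemma}

\begin{proof}
Complete the forms $p_s=\form{U_s}$ to a basis of $\g^*$ by some forms $q_t$,
and write $\form{V_s}=\sum_tE_{st}p_t+\sum_tH_{st}q_t$. The sum in the statement
equals
\[
\sum_{s<t}(E_{st}-E_{ts})\,p_s\wedge p_t+\sum_{s,t}H_{st}\,p_s\wedge q_t .
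\]
It vanishes iff $E$ is symmetric and $H=0$, and $H=0$ means that $V-EU\in K^n$.
\end{proof}

\subsection{The commutator}

By the Leibniz rule, $\delta(I^S)=\sum_{i\in S}c_i(\delta)I^{S\setminus i}$ for
$\delta\in\g$. In view of (\ref{eq:F}), the next lemma therefore applies to
$Y_S=\Phi_S$.

\begin{lemma}\label{lem:comm}
Let $(Y_S)_{S\subset\{1,2,3\}}$ be a family which generates $F$ over
$K(I_1,I_2,I_3)$, and such that
$\delta(Y_S')=\sum_{i\in S}c_i(\delta)Y_{S\setminus i}'$ for all $\delta\in\g$.
Then there are linear forms $\ell_S$ on $\g$ with
\begin{equation}\label{eq:action}
\delta Y_S=\sum_{i\in S}c_i(\delta)\,Y_{S\setminus i}+\ell_S(\delta),
\end{equation}
and $\g$ is Abelian iff
\begin{equation}\label{eq:comm}
\sum_{i\in S}c_i\wedge\ell_{S\setminus i}=0\qquad\text{for all }S.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the hypothesis gives (\ref{eq:action}), with a constant
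$\ell_S(\delta)$ which depends linearly on $\delta$. Let us apply a second
element $\varepsilon\in\g$:
\[
\varepsilon\delta Y_S=\sum_{i,j\in S,\ i\neq j}c_i(\delta)c_j(\varepsilon)\,
Y_{S\setminus\{i,j\}}+\sum_{i\in S}c_i(\delta)\,\ell_{S\setminus i}(\varepsilon).
\]
The first sum is symmetric in $\delta$ and $\varepsilon$. Hence
$[\varepsilon,\delta]Y_S=\sum_{i\in S}(c_i\wedge\ell_{S\setminus i})(\delta,\varepsilon)$.
The derivation $[\varepsilon,\delta]$ kills $K$ and every first level integral,
in particular the $I_i$. So it is zero iff it kills all the $Y_S$.
\end{proof}

\section{From virtual Abelianity to Ostrowski relations}

\subsection{The obstruction carried by $\Phi$}

\begin{proposition}[{\cite[Proposition 5]{DM2}}]\label{prop:phi}
If $\VE$ or $\EX$ is virtually Abelian, then for each index $\nu$ of that system
there is $d_\nu\in\C$ such that $\Phi+d_\nu I_\nu$ is algebraic.
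\end{proposition}

\begin{proof}
Take $Y_S=\Phi_S$, so that $\ell_\emptyset=\form{\Phi}$. For $S=\{i\}$,
condition (\ref{eq:comm}) reads $c_i\wedge\form{\Phi}=0$. Since $c_i\neq0$, the
form $\form{\Phi}$ is a multiple of $c_i$.
\end{proof}

\subsection{One criterion for both systems when $\Phi$ is algebraic}

\textbf{From now on $\Phi\in K$.} We fix a determination of $\Phi$, and set
\[
\Psi_\emptyset=0,\qquad \Psi_S=\int\Phi\,(I^S)',\qquad
M_{ij}=\int\Psi_iI_j'+\Psi_jI_i'\quad(i\neq j).
\]
The constants of integration in the $\Psi_S$ are arbitrary. Integration by parts
gives, up to additive constants,
\begin{equation}\label{eq:parts}
\Phi_S+\Psi_S=\Phi I^S,\qquad \Psi_{ij}+M_{ij}=\Psi_iI_j+\Psi_jI_i .
\end{equation}
We choose $M_{ij}$ so that the second equality is exact. By the first one, and
because $\g$ kills $\Phi$, Lemma~\ref{lem:comm} applies to $Y_S=\Psi_S$. From
now on the $\ell_S$ refer to this family. Then $\ell_\emptyset=0$ and
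$\ell_i=\form{\Psi_i}$, and the system is virtually Abelian iff
\begin{align}
c_i\wedge\ell_j+c_j\wedge\ell_i&=0\qquad(i\neq j),\tag{A}\label{eq:A}\\
c_1\wedge\ell_{23}+c_2\wedge\ell_{13}+c_3\wedge\ell_{12}&=0.\tag{B}\label{eq:B}
\end{align}

Let $\bI$ be a column formed by a maximal independent subfamily of
$I_1,I_2,I_3$. Its length $n$ is the \emph{rank}. The column $\bc$ of the
corresponding forms maps $\g$ onto $\C^n$. We define $\theta_i\in\C^n$ by
$c_i=\theta_i^T\bc$, that is by $I_i-\theta_i^T\bI\in K$.

\begin{theorem}\label{th:main}
The system is virtually Abelian iff the three following conditions hold.
\begin{enumerate}[\upshape(i)]
\item For each $i$, we have $\Psi_i=D_i^T\bI+f_i$ with $D_i\in\C^n$ and
$f_i\in K$.
\item For $i\neq j$, the matrix $A_{ij}=\theta_iD_j^T+\theta_jD_i^T$ is
symmetric.
\item The elements
\begin{equation}\label{eq:N}
N_{ij}=\Psi_{ij}-\tfrac12\,\bI^TA_{ij}\bI-(f_j\theta_i+f_i\theta_j)^T\bI
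\end{equation}
satisfy $N_{23}\theta_1+N_{13}\theta_2+N_{12}\theta_3=E\bI+g$, for some
symmetric $E\in M_n(\C)$ and some $g\in K^n$.
\end{enumerate}
Conditions \textup{(i)} and \textup{(ii)} together are equivalent to
\textup{(\ref{eq:A})}, and imply that the $N_{ij}$ are first level integrals.
\end{theorem}

\begin{proof}
Let us assume (\ref{eq:A}). Choose $\delta\in\g$ on which no $c_i$ vanishes, and
let $\varepsilon\in\ker\bc$. Evaluated on $(\delta,\varepsilon)$, condition
(\ref{eq:A}) says that any two of the three numbers
$\ell_i(\varepsilon)/c_i(\delta)$ have sum zero. So all three are zero. Thus
each $\ell_i$ vanishes on $\ker\bc$, and can be written $\ell_i=D_i^T\bc$. This
is (i).

When (i) holds, we have for all $\delta,\varepsilon\in\g$
\[
(c_i\wedge\ell_j+c_j\wedge\ell_i)(\delta,\varepsilon)
=\bc(\delta)^T(A_{ij}-A_{ij}^T)\,\bc(\varepsilon).
\]
Since $\bc$ is onto, (\ref{eq:A}) is equivalent to (i) and (ii).

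Let us now assume (i) and (ii). By (\ref{eq:action}),
\[
\delta\Psi_{ij}=c_i(\delta)\Psi_j+c_j(\delta)\Psi_i+\ell_{ij}(\delta)
=\bc(\delta)^T(A_{ij}\bI+f_j\theta_i+f_i\theta_j)+\ell_{ij}(\delta).
\]
As $A_{ij}$ is symmetric, this says that $\delta N_{ij}=\ell_{ij}(\delta)$. So
$N_{ij}$ is a first level integral, with form $\ell_{ij}$. Put
$V=N_{23}\theta_1+N_{13}\theta_2+N_{12}\theta_3$. The left hand side of
(\ref{eq:B}) is then $\sum_s\form{\bI_s}\wedge\form{V_s}$, and by
Lemma~\ref{lem:cartan} it vanishes iff (iii) holds.
\end{proof}

The theorem holds for every determination of $\Phi$, so we are free to choose a
convenient one. Replacing $\Phi$ by $\Phi-t$, with $t\in\C$, replaces $\Psi_i$
by $\Psi_i-tI_i$, and $D_i$ by $D_i-t\theta_i$. Since $I_i\notin K$, at most one
determination makes a given $\Psi_i$ algebraic.

The following complement is needed only for point 4 of Theorem~\ref{th:VE}.

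\begin{proposition}\label{prop:closed}
If \textup{(i)} and \textup{(ii)} hold, then the $\Psi_i$, $\Psi_{ij}$ and
$M_{ij}$ have closed forms, and the system is virtually Abelian iff $\Psi_{123}$
has a closed form.
\end{proposition}

\begin{proof}
The first assertion follows from (i), (\ref{eq:N}) and (\ref{eq:parts}). If
$\Psi_{123}$ also has a closed form, then $F$ is generated by first level
integrals. Every bracket kills them, so $\g$ is Abelian.

Conversely, let us assume (iii). Put $\xi_i=\theta_i^T\bI$ and
$\eta_i=D_i^T\bI$. All sums below run over the cyclic permutations $(i,j,l)$ of
$(1,2,3)$, and all forms are evaluated at a fixed $\delta\in\g$. Let
\[
P=\sum\bigl(\tfrac13\eta_i+f_i\bigr)\xi_j\xi_l+\tfrac12\,\bI^TE\bI+g^T\bI,
\qquad T=\sum c_i(\xi_j\eta_l+\xi_l\eta_j).
\]
The symmetry of $A_{ij}$ gives $\ell_i\xi_j+\ell_j\xi_i=c_i\eta_j+c_j\eta_i$.
Multiplying by $\xi_l$ and summing, we get $2\sum\ell_i\xi_j\xi_l=T$. Hence
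$\delta\sum\eta_i\xi_j\xi_l=\frac12T+T$, and
\[
\delta P=\tfrac12T+\sum c_i(f_l\xi_j+f_j\xi_l)+\bc^T(E\bI+g)=\sum c_i\Psi_{jl},
\]
by (iii) and (\ref{eq:N}). Now (\ref{eq:action}) shows that
$\delta(\Psi_{123}-P)=\ell_{123}(\delta)$ is a constant. So $\Psi_{123}-P$ is a
first level integral.
\end{proof}

\subsection{The case of $\EX$}

Here we write $\alpha,\beta,\gamma$ for the indices $1,2,3$. They play symmetric
roles, so the three ranks below cover all the possibilities. We denote by $e_s$
the standard basis vectors of $\C^n$.

\begin{theorem}[{\cite[Theorem 4]{DM2}}]\label{th:EX}
Let us assume that $\Phi=\int\omega x_1y_1u_1$ is algebraic.
\begin{enumerate}[\upshape 1.]
\item If $\EX$ is virtually Abelian, then
$(\Psi_\alpha,\Psi_\beta,\Psi_\gamma)^T-D(I_\alpha,I_\beta,I_\gamma)^T\in K^3$
for some $D\in M_3(\C)$.

\item Suppose that $I_\alpha,I_\beta,I_\gamma$ are independent. Then $\EX$ is
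virtually Abelian iff
\begin{enumerate}[\upshape a)]
\item there is a unique determination of $\Phi$ for which $\Psi_\alpha$,
$\Psi_\beta$, $\Psi_\gamma$ are all algebraic, and
\item for this determination,
$(M_{\beta\gamma},M_{\gamma\alpha},M_{\alpha\beta})^T
-E(I_\alpha,I_\beta,I_\gamma)^T\in K^3$ for some symmetric $E\in M_3(\C)$.
\end{enumerate}

\item Suppose that the rank is one, with $I_\beta-\theta_\beta I_\alpha\in K$
and $I_\gamma-\theta_\gamma I_\alpha\in K$. Then $\EX$ is virtually Abelian iff
the relation of point 1 holds and the first level integrals
\textup{(\ref{eq:N})}, formed with $\bI=I_\alpha$, satisfy
\[
N_{\beta\gamma}+\theta_\beta N_{\gamma\alpha}+\theta_\gamma N_{\alpha\beta}
-eI_\alpha\in K\quad\text{for some }e\in\C .
\]

\item Suppose that $I_\alpha,I_\beta$ are independent and that
$I_\gamma-aI_\alpha-bI_\beta\in K$. Then $\EX$ is virtually Abelian iff
\begin{enumerate}[\upshape a)]
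\item for some determination of $\Phi$ and some $p,q\in\C$, the elements
$\Psi_\alpha-pI_\beta$, $\Psi_\beta-qI_\alpha$ and
$\Psi_\gamma+a\Psi_\alpha+b\Psi_\beta$ belong to $K$, and
\item the first level integrals \textup{(\ref{eq:N})}, formed with
$\bI=(I_\alpha,I_\beta)^T$, satisfy
\[
\begin{pmatrix}N_{\beta\gamma}+aN_{\alpha\beta}\\
N_{\alpha\gamma}+bN_{\alpha\beta}\end{pmatrix}
-E\begin{pmatrix}I_\alpha\\ I_\beta\end{pmatrix}\in K^2
\quad\text{for some symmetric }E\in M_2(\C).
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is condition (i).

(2) Here $\theta_i=e_i$. If $\{i,j,l\}=\{1,2,3\}$, the rows $i,j,l$ of $A_{ij}$
are $D_j^T$, $D_i^T$, $0$. So $A_{ij}$ is symmetric iff $(D_i)_l=(D_j)_l=0$ and
$(D_i)_i=(D_j)_j$. Hence (ii) means that $D_i=te_i$, with the same $t$ for all
$i$. Replacing $\Phi$ by $\Phi-t$, we see that (i) and (ii) amount to a). For
this determination $A_{ij}=0$ and $f_i=\Psi_i$. So $N_{ij}=-M_{ij}$ by
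(\ref{eq:parts}), and (iii) is b).

(3) Here $n=1$ and $\theta_\alpha=1$, and all the matrices are symmetric. What
remains of Theorem~\ref{th:main} is the statement.

(4) Here $\theta_\alpha=e_1$, $\theta_\beta=e_2$, $\theta_\gamma=ae_1+be_2$, and
$A_{ij}$ is symmetric iff $\det(\theta_i,D_j)+\det(\theta_j,D_i)=0$. For the
pair $(\alpha,\beta)$ this reads $(D_\alpha)_1=(D_\beta)_2$. After a change of
determination, it becomes $D_\alpha=pe_2$, $D_\beta=qe_1$. Then
$\det(e_2,D_\alpha)=\det(e_1,D_\beta)=0$, and the conditions for the two other
pairs read
\[
\det(e_1,W)=\det(e_2,W)=0,\qquad\text{where }W=D_\gamma+aD_\alpha+bD_\beta .
\]
They mean that $W=0$. Thus (i) and (ii) amount to a), and (iii) is b).
\end{proof}

\subsection{The case of $\VE$}

Here $I_1=I_2=I_\alpha$ and $I_3=I_\gamma$. We take $\Psi_1=\Psi_2=\Psi_\alpha$,
$\Psi_3=\Psi_\gamma$ and $\Psi_{13}=\Psi_{23}=\Psi_{\gamma,\alpha}$. The other
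integrals of \cite{DM2} are
\[
\Psi_{2\alpha}=\tfrac12\Psi_{12},\qquad \Psi_{\gamma,2\alpha}=\Psi_{123},\qquad
X=\tfrac12M_{12}=\int\Psi_\alpha I_\alpha',\qquad
M=M_{13}=\int\Psi_\gamma I_\alpha'+\Psi_\alpha I_\gamma' .
\]

\begin{theorem}[{\cite[Theorem 5]{DM2}}]\label{th:VE}
Let us assume that $\Phi=\int\omega x_1^2y_1$ is algebraic. If $\VE$ is
virtually Abelian, then:
\begin{enumerate}[\upshape 1.]
\item $\Psi_\alpha-d_\alpha I_\alpha\in K$ for some $d_\alpha\in\C$.
\item $\Psi_\gamma-d_\gamma I_\gamma-dI_\alpha\in K$ for some $d_\gamma,d\in\C$.
\item If $d_\gamma\neq d_\alpha$ in these relations, then $I_\alpha$ and
$I_\gamma$ are dependent.
\end{enumerate}
Conversely, let us assume that points 1, 2 and 3 hold.
\begin{enumerate}[\upshape 1.]
\setcounter{enumi}{3}
\item The integrals $\Psi_\alpha$, $\Psi_\gamma$, $\Psi_{2\alpha}$,
$\Psi_{\gamma,\alpha}$, $X$ and $M$ have closed forms, and $\VE$ is virtually
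Abelian iff $\Psi_{\gamma,2\alpha}$ has a closed form.
\end{enumerate}
Moreover, there is a unique determination of $\Phi$ for which $\Psi_\alpha\in K$.
For this determination, $\Psi_\gamma=dI_\alpha+f$ for some $d\in\C$ and
$f\in K$, and the following holds.
\begin{enumerate}[\upshape 1.]
\setcounter{enumi}{4}
\item If $I_\alpha$ and $I_\gamma$ are independent, then $\VE$ is virtually
Abelian iff
\[
\begin{pmatrix}M-\frac d2I_\alpha^2\\ X\end{pmatrix}
-E\begin{pmatrix}I_\alpha\\ I_\gamma\end{pmatrix}\in K^2
\quad\text{for some symmetric }E\in M_2(\C).
\]
\item If $I_\gamma-\theta I_\alpha\in K$, then $\VE$ is virtually Abelian iff
$M+\theta X-\frac d2I_\alpha^2-aI_\alpha\in K$ for some $a\in\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1), (2) and (3). For the pair $(1,2)$, condition (\ref{eq:A}) reads
$c_\alpha\wedge\ell_\alpha=0$, that is $\ell_\alpha=d_\alpha c_\alpha$. For the
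two other pairs it then reads $c_\alpha\wedge(\ell_\gamma-d_\alpha c_\gamma)=0$.
So (\ref{eq:A}) holds iff point 1 holds and point 2 holds with
$d_\gamma=d_\alpha$. If there is also a relation with $d_\gamma\neq d_\alpha$,
subtracting the two shows that $I_\alpha$ and $I_\gamma$ are dependent.
Conversely, if they are dependent, we can give $d_\gamma$ any value in point 2
by changing $d$. Hence points 1, 2 and 3 together are equivalent to
(\ref{eq:A}), and so to (i) and (ii).

(4) This is now Proposition~\ref{prop:closed}.

(5) and (6). Take $d_\gamma=d_\alpha$, and replace $\Phi$ by $\Phi-d_\alpha$.
Then $\Psi_\alpha\in K$ and $\Psi_\gamma=dI_\alpha+f$. We choose
$\bI=(I_\alpha,I_\gamma)^T$ in point 5, and $\bI=I_\alpha$ in point 6. In both
cases $\theta_1=\theta_2=e_1$, $D_1=D_2=0$ and $D_3=de_1$. Formulae
(\ref{eq:N}) and (\ref{eq:parts}) give
\[
N_{12}=-2X,\qquad
N_{13}=N_{23}=\tfrac d2I_\alpha^2-M+\Psi_\alpha\,(I_\gamma-\theta_3^T\bI),
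\]
where the last term belongs to $K$. Therefore (iii) says that
\[
\bigl(M-\tfrac d2I_\alpha^2\bigr)e_1+X\theta_3-E\bI\in K^n
\]
for some constant symmetric matrix $E$. This is point 5 for $\theta_3=e_2$, and
point 6 for $n=1$ and $\theta_3=\theta$.
\end{proof}

\begin{remark}
In \cite{DM2}, the constant $d$ of point 6 is called $e$. The normalisation
$\Psi_\alpha\in K$ is used there in the proof of that point, but is left
implicit in its statement. It cannot be dropped. Indeed, for an arbitrary
determination of $\Phi$, write $I_\gamma=\theta I_\alpha+\kappa$ and
$\Psi_\gamma=eI_\alpha+f$. Differentiation shows that $M+\theta X$ is the sum of
$(\frac e2+\theta d_\alpha)I_\alpha^2+d_\alpha\kappa I_\alpha$ and of a first
level integral.
\end{remark}

\end{document}
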